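\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}

\newcommand{\MWM}{\textsc{mwm}}
\newcommand{\opt}{\operatorname{opt}}

\begin{document}

\title{A Simpler Linear Time Algorithm for\\ Approximate Maximum Weight Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duan, Pettie, and Su proved that a $(1-\epsilon)$-approximate maximum weight matching of a general graph with $m$ edges can be found deterministically in $O(m\epsilon^{-1}\log\epsilon^{-1})$ time. We give a short proof of this theorem. Our primal-dual algorithm asks a single question about each edge, whether its dual constraint is violated, and it maintains the same multiplicative form of complementary slackness from start to finish. It needs no truncated weights, no correction of the duals between scales, and no parity argument. The dependence on the largest weight is then removed by an exchange argument that involves neither duals nor blossoms. The only results we import are two linear time searches in unweighted graphs, both of which the original proof also uses.
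\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a graph with $n$ vertices, $m$ edges, and positive edge weights. A \emph{matching} is a set of edges no two of which share an endpoint. We write $\opt(G)$ for the largest total weight of a matching, and call a matching an $\alpha$-\MWM{} if it weighs at least $\alpha\cdot\opt(G)$. This article concerns the time needed to find a $(1-\epsilon)$-\MWM, where $0<\epsilon\le 1/2$.

\subsection{Approximating Weighted Matching}

The early linear time algorithms achieved ratios of $1/2$~\cite{Preis99} and $2/3-\epsilon$~\cite{DH03,PS04}. Duan, Pettie, and Su~\cite{DPS11} reached $1-\epsilon$ in $O(m\epsilon^{-1}\log\epsilon^{-1})$ time; the journal version is by Duan and Pettie~\cite{DP14}. They build on Edmonds' primal-dual method~\cite{Edmonds65b} and on Gabow and Tarjan's relaxation of it~\cite{GT91}. Their framework has since been adapted to generalized matchings~\cite{HP17} and to distributed and streaming computation~\cite{HS23}, and their bound is still the one quoted for general graphs~\cite{Chen26b}. For \emph{bipartite} graphs, Zheng and Henzinger~\cite{ZH23} found a much simpler and slightly faster algorithm, an auction with multiplicative slack. For general graphs we know of no earlier proof simpler than that of~\cite{DPS11,DP14}.

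A separate line of work, aimed at dynamic graphs, reduces the ratio between the largest and smallest weights. Gupta and Peng~\cite{GP13} obtained ratio $\epsilon^{-O(1/\epsilon)}$ using well separated weight classes. Bernstein et al.~\cite{BCDLST25} obtained $\mathrm{poly}(1/\epsilon)$ by letting the classes overlap, and Chen~\cite{Chen26a} improved this to $O(1/\epsilon)$.

\subsection{New Results}

We reprove both approximation bounds of~\cite{DPS11} for general graphs: $O(m\epsilon^{-1}\log N)$ time for weights in $[1,N]$, $N\ge 2$ (Theorem~\ref{thm:scaling}), and $O(m\epsilon^{-1}\log\epsilon^{-1})$ time for arbitrary weights (Theorem~\ref{thm:main}). Their second topic, exact bipartite matching, is not considered here.

We keep the outline of their algorithm. Each round augments, shrinks blossoms, and adjusts the duals, and the duals of free vertices are halved every $O(1/\epsilon)$ rounds. Two changes shorten the proof.

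The first is in the choice of eligible edges. In~\cite{DPS11} eligibility is an equality or divisibility condition on the slack of an edge with respect to truncated weights. This calls for a new weight function and a correction of the duals at each scale, a record of the scale in which each edge was matched, and a lemma on the parity of the duals. We test only the \emph{sign} of the true slack, as Goldberg and Tarjan do for minimum cost circulations~\cite{GoT90}. The error in an edge's dual constraint can then grow only in a round in which its slack changes sign, and in such a round the step size is small compared with the weight of the edge. None of the devices just listed is needed.

The second is in the passage to linear time. In~\cite{DPS11} the definition of eligibility is modified, the invariants are reestablished in a weaker form, and it is shown that every edge can be ignored in all but $O(\log\epsilon^{-1})$ scales. We instead call the first algorithm, unchanged, on overlapping windows of weights, from heaviest to lightest, and keep the heavy edges of each answer. Overlapping classes, and their analysis by exchanges along alternating paths, are due to Bernstein et al.~\cite{BCDLST25}. They solve the classes independently and must then combine the answers. In a static graph we can solve them in order, and there is nothing to combine. This step costs a larger constant than in~\cite{DPS11}, which we have not tried to optimize.

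\subsection{Organization}

Section~\ref{sect:prelim} reviews blossoms, duals, and the two unweighted searches. Section~\ref{sect:alg} presents the algorithm and proves both theorems.

\section{Preliminaries}\label{sect:prelim}

Given a matching $M$, a vertex is \emph{free} if no edge of $M$ covers it. An \emph{augmenting path} joins two free vertices and alternates between unmatched and matched edges. We write $\oplus$ for symmetric difference and take logarithms to base 2. Isolated vertices are discarded, so $n\le 2m$. As in~\cite{DPS11}, we work on a RAM on which weights can be compared, scaled, and rounded in constant time. Throughout, $k\ge 4$ is a power of two, which will be chosen to be $\Theta(1/\epsilon)$.

\subsection{Blossoms and Dual Variables}

A single vertex is a trivial blossom. If an odd number $\ge 3$ of disjoint blossoms are joined in a cycle by edges of $G$, their union $B$ is a \emph{blossom} having them as \emph{children}. Its \emph{blossom edges} are the edges of this cycle together with the blossom edges of the children. Thus $|B|$ is odd. A matching \emph{fills} $B$ if it has $(|B|-1)/2$ edges inside $B$, the most possible.

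\begin{lemma}\label{lem:rebase}
Given a blossom $B$ and $v\in B$, one can find in $O(|B|)$ time a matching of blossom edges of $B$ that misses $v$ and fills $B$ and all its descendants.
\end{lemma}

\begin{proof}
Set aside the child containing $v$ and pair off the other children using edges of the cycle. Each child now has one distinguished vertex, either $v$ or the end of its pairing edge, and we recurse on it. One walk from $v$ up the tree of children identifies the child containing $v$ at every level. Each of the $O(|B|)$ descendants lies on just one such walk, which gives the time bound.
\end{proof}

We maintain a laminar family $\Omega$ of nontrivial blossoms, all filled by $M$, which includes the nontrivial children of its members. It is stored as a forest of size $O(n)$, and its maximal members are the \emph{root blossoms}. A \emph{node} is a root blossom or a vertex in no root blossom. At most one matched edge leaves each node, and the node is \emph{free} if none does, that is, if it contains a free vertex.

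To \emph{augment} along an augmenting path of nodes, exchange its matched and unmatched edges, and rematch the inside of each node on it by Lemma~\ref{lem:rebase}, taking for $v$ the end of the newly matched edge. All of $\Omega$ remains filled and no matched vertex becomes free. To \emph{shrink} a cycle of $2r+1$ nodes containing $r\ge1$ matched edges, add the union of these nodes to $\Omega$. The new blossom is filled because its children are.

Edmonds' dual~\cite{Edmonds65b} has a variable $y(v)$ for each vertex and $z(B)$ for each $B\in\Omega$. For an edge $e=(u,v)$ let
\[
yz(e)=y(u)+y(v)+\sum_{B\in\Omega:\;u,v\in B}z(B).
\]
The sum is empty when $e$ joins two different nodes.

\subsection{Searching Unweighted Graphs}

The next two lemmas are the only results we use without proof. In both, $H$ is an unweighted graph with a matching. Parallel edges may be allowed, since it suffices to keep one of each bundle, preferring a matched edge.

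\begin{lemma}[Gabow and Tarjan {\cite[\S8]{GT91}}; see also {\cite[\S4]{Gabow17}}]\label{lem:paths}
A maximal set of vertex-disjoint augmenting paths in $H$ can be found in linear time.
\end{lemma}

\begin{lemma}[Edmonds' search~\cite{Edmonds65a}, implemented as in~\cite{GT85}]\label{lem:search}
Suppose $H$ has no augmenting path. In linear time one can contract a sequence of odd cycles, each having $2r+1$ edges of which $r$ are matched for some $r\ge1$, and label some vertices of the resulting graph \emph{outer}, so that in this graph
\begin{enumerate}
\item[(a)] every vertex that is free or was formed by a contraction is outer;
\item[(b)] no two outer vertices are adjacent;
\item[(c)] every neighbor of an outer vertex is matched to an outer vertex.
\end{enumerate}
\end{lemma}

\section{A Scaling Algorithm for Approximate \MWM}\label{sect:alg}

Until Section~\ref{sect:linear} we assume that the weights are real numbers in $[1,N]$, where $N\ge2$ is a power of two. The algorithm lowers a \emph{level} $t$ from $N$ to $0$ in a sequence of rounds. Between rounds the following holds.

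\begin{property}[Multiplicative Complementary Slackness]\label{prop}\
\begin{enumerate}
\item \emph{Vertex Duals:} $y(v)\ge t$ for every vertex $v$, with equality if $v$ is free.
\item \emph{Blossom Duals:} $z(B)\ge0$ for every $B\in\Omega$, and $z(B)>0$ if $B$ is a root blossom.
\item \emph{Near Domination:} $yz(e)\ge(1-2/k)\,w(e)$ for every edge $e$.
\item \emph{Near Tightness:} $yz(e)\le(1+2/k)\,w(e)$ if $e$ is matched or is a blossom edge of some $B\in\Omega$.
\end{enumerate}
\end{property}

\begin{lemma}\label{lem:approx}
If Property~\ref{prop} holds with $t=0$ then $M$ is a $(1-4/k)$-\MWM.
\end{lemma}

\begin{proof}
Since the duals are nonnegative, every matching $M'$ satisfies
\[
\sum_{e\in M'}yz(e)\;\le\;\sum_{v\in V}y(v)+\sum_{B\in\Omega}\frac{|B|-1}{2}\,z(B).
\]
Equality holds for $M'=M$, because $M$ fills every blossom and its free vertices have $y=0$. Hence, if $M^*$ is an optimum matching,
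\[
(1+2/k)\,w(M)\;\ge\;\sum_{e\in M}yz(e)\;\ge\;\sum_{e\in M^*}yz(e)\;\ge\;(1-2/k)\,w(M^*).
\]
Finally, $(1-2/k)/(1+2/k)\ge1-4/k$.
\end{proof}

\subsection{The Scaling Algorithm}

The level visits $N,N/2,\ldots,2,1,0$, and moves from each of these values to the next in $k$ equal steps, one per round. There are $k(1+\log N)$ rounds. The step sizes are nonincreasing powers of two, so each is a multiple of all later ones. A step of size $\delta$ that ends at level $t'$ satisfies
\begin{equation}\label{eq:step}
\delta\le\max\{1,t'\}/k.
\end{equation}

\begin{definition}\label{def:eligible}
An edge $e$ is \emph{violated} if $yz(e)<w(e)$. A node is \emph{locked} if a violated matched edge leaves it. The \emph{eligible graph} $H$ has the unlocked nodes as its vertices. Its edges are the matched edges and the violated edges that join two different unlocked nodes.
\end{definition}

A matched edge between two nodes locks both or neither. So $M$ induces a matching of $H$ whose free vertices are exactly the free nodes, and every unmatched edge of $H$ is violated. The algorithm appears in Figure~\ref{fig:alg}, where $H$ always denotes the eligible graph of the current state.

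\begin{figure}[ht]
\centering
\framebox{
\begin{minipage}{5.9in}
\medskip
Start with $M=\emptyset$, $\Omega=\emptyset$, $t=N$, and $y(v)=N$ for all $v$. Execute the following round for each step size $\delta$ in turn, and then return $M$.
\begin{enumerate}
\item[(1)] \textbf{Augmentation.} Augment along a maximal set of vertex-disjoint augmenting paths in $H$ (Lemma~\ref{lem:paths}).
\item[(2)] \textbf{Blossom Shrinking.} Apply Lemma~\ref{lem:search} to $H$. Shrink the cycles it contracts, setting $z(B)=0$ for each new blossom $B$. Some nodes are now labeled \emph{outer}. Label any other node, locked or not, \emph{inner} if a violated edge joins it to an outer node.
\item[(3)] \textbf{Dual Adjustment.} Subtract $\delta$ from $t$.\\
In each outer node $X$, subtract $\delta$ from every $y(v)$, and add $2\delta$ to $z(X)$ if $X\in\Omega$.\\
In each inner node $X$, add $\delta$ to every $y(v)$, and subtract $2\delta$ from $z(X)$ if $X\in\Omega$.
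\item[(4)] \textbf{Dissolution.} While some root blossom has $z(B)=0$, remove it from $\Omega$.
\end{enumerate}
\smallskip
\end{minipage}}
\caption{\label{fig:alg}The algorithm for weights in $[1,N]$.}
\end{figure}

\subsection{Analysis and Correctness}

We first check that Step 2 is entitled to use Lemma~\ref{lem:search}. The reason is the one found by Gabow and Tarjan~\cite{GT91}: augmenting along a path makes it ineligible.

\begin{lemma}\label{lem:nopath}
After Step 1, $H$ has no augmenting path.
\end{lemma}

\begin{proof}
Each node on a chosen path becomes matched by an edge that was unmatched in $H$. This edge is violated, so the node becomes locked. All other nodes keep their matched edges, and the duals do not change. The new $H$ is therefore the old $H$ with the nodes of the chosen paths deleted, and the claim follows from maximality.
\end{proof}

Shrinking leaves every $yz(e)$ unchanged, so after Step 2 the graph $H$ is the contracted graph of Lemma~\ref{lem:search}. The next lemma describes the effect of Step 3.

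\begin{lemma}\label{lem:direction}
Step 3 changes each $yz(e)$ by at most $2\delta$. Moreover,
\begin{enumerate}
\item[(i)] if $e$ is violated before the step, $yz(e)$ does not decrease;
\item[(ii)] if $e$ is a matched or blossom edge that is not violated before the step, $yz(e)$ does not increase.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e$ lies inside a node, as every blossom edge does, the changes to $y$ and $z$ cancel. So let $e$ join different nodes $X$ and $Y$. Then $yz(e)$ is the sum of two $y$-values and changes by at most $2\delta$.

For (i), a decrease requires an outer end, say $X$. Then $Y$ is not outer, since otherwise $e$ would be an edge of $H$ contradicting Lemma~\ref{lem:search}(b). Hence $Y$ is inner and the changes cancel.

For (ii), an increase requires an inner end, say $X$. The matched edge leaving $X$ is $e$, which is not violated, so $X$ is unlocked. The violated edge that made $X$ inner is thus an edge of $H$. By Lemma~\ref{lem:search}(c), $Y$ is outer, and again the changes cancel.
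\end{proof}

\begin{lemma}\label{lem:invariant}
Property~\ref{prop} holds initially and after every round.
\end{lemma}

\begin{proof}
Initially $yz(e)=2N$ and there are no matched edges or blossoms, so the property holds. Consider a round that lowers the level from $t$ to $t'=t-\delta$.

No $y$-value falls by more than $\delta$. Free vertices lie in outer nodes, so theirs fall by exactly $\delta$, and no matched vertex becomes free. This gives Part~1. By Lemma~\ref{lem:search}(a), an inner root blossom $B$ is not new, so $z(B)>0$ before Step 3. Every earlier change to $z(B)$ was a multiple of $2\delta$. Hence $z(B)\ge2\delta$, and it stays nonnegative. Step 4 then restores Part~2.

Only Step 3 changes $yz$. An edge becomes matched or a blossom edge, having been neither, only as an unmatched edge of $H$, and then $yz(e)<w(e)$. Thus Steps 1, 2, and 4 preserve Parts 3 and 4.

Both before and after Step 3, all $y$-values are at least $t'$ and all $z$-values are nonnegative. An edge that is violated at either moment therefore has $w(e)>2t'$. Since also $w(e)\ge1$, inequality~(\ref{eq:step}) gives
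\begin{equation}\label{eq:small}
\delta\le w(e)/k\qquad\text{if $e$ is violated just before or just after Step 3.}
\end{equation}
For Part 3 we need only consider an edge for which $yz(e)$ decreases and which ends up violated. By Lemma~\ref{lem:direction}(i) it was not violated before, so by~(\ref{eq:small}) it ends with $yz(e)\ge w(e)-2\delta\ge(1-2/k)\,w(e)$. For Part 4 we need only consider a matched or blossom edge for which $yz(e)$ increases. By Lemma~\ref{lem:direction}(ii) it was violated before, so by~(\ref{eq:small}) it ends with $yz(e)<w(e)+2\delta\le(1+2/k)\,w(e)$.
\end{proof}

\begin{theorem}\label{thm:scaling}
For weights in $[1,N]$, the algorithm returns a $(1-4/k)$-\MWM{} in $O(mk\log N)$ time. In particular, a $(1-\epsilon)$-\MWM{} can be found in $O(m\epsilon^{-1}\log N)$ time.
\end{theorem}

\begin{proof}
The approximation guarantee follows from Lemmas~\ref{lem:approx} and~\ref{lem:invariant}. We can build $H$ from scratch in $O(m)$ time: one traversal of the blossom forest labels each vertex with its node, and for edges between nodes $yz(e)$ is just $y(u)+y(v)$. Steps 1 and 2 then take $O(m)$ time by Lemmas~\ref{lem:rebase}--\ref{lem:search}, and Steps 3 and 4 take $O(n)$ time. There are $k(1+\log N)$ rounds. For the last claim, let $k$ be the least power of two with $k\ge4/\epsilon$.
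\end{proof}

\subsection{A Linear Time Algorithm}\label{sect:linear}

We now allow arbitrary positive weights. Lemma~\ref{lem:exchange} shows that the heavy edges of a matching can be chosen without looking at edges that are more than $k$ times lighter.

\begin{lemma}\label{lem:exchange}
Fix $\theta>0$ and call an edge of $G$ \emph{heavy} if its weight exceeds $\theta$. Let $W$ consist of the edges whose weight exceeds $\theta/k$, let $M$ be a $(1-4/k)$-\MWM{} of $W$, and let $C$ be the set of heavy edges of $M$. Obtain $G'$ from $G$ by deleting all heavy edges and all endpoints of $C$. Then
\[
\opt(G)\le w(C)+\opt(G')+(8/k)\opt(W).
\]
\end{lemma}

\begin{proof}
Let $M^*$ be an optimum matching of $G$ and let $A=M^*\cap W$. The components of $M\oplus A$ are alternating paths and cycles. Let $S$ be the union of those that contain a heavy edge, and let $c$ be their number, so that $c\theta\le w(M)+w(A)\le2\opt(W)$.

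Both $M\oplus S$ and $A\oplus S$ are matchings in $W$, and the heavy edges of $A\oplus S$ are exactly those of $C$. Furthermore,
\[
w(A)-w(A\oplus S)=w(M\oplus S)-w(M)\le\opt(W)-w(M)\le(4/k)\opt(W).
\]
An edge of $M^*\setminus A$ avoids all vertices covered by $A$, so it can meet $A\oplus S$ only at an end of one of the paths of $S$. There are at most $2c$ such edges, and their total weight is at most $2c\theta/k\le(4/k)\opt(W)$. Add all the other edges of $M^*\setminus A$ to $A\oplus S$. The result is a matching of weight at least $\opt(G)-(8/k)\opt(W)$, and it is the union of $C$ and a matching of $G'$.
\end{proof}

We will apply Lemma~\ref{lem:exchange} with $\theta$ running through the powers of $k$. Lemma~\ref{lem:sum} bounds the accumulated error. Say that an edge is in \emph{class} $j$ if its weight lies in $(k^{j-1},k^j]$.

\begin{lemma}\label{lem:sum}
If each $W_j$ is a subgraph of $G$ with edges only from classes $j$ and $j-1$, then $\sum_j\opt(W_j)\le8\opt(G)$.
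\end{lemma}

\begin{proof}
Let $\Gamma$ be a greedy matching of $G$, formed by taking edges in order of decreasing weight whenever possible. Every edge shares an endpoint with an edge of $\Gamma$ that weighs at least as much. For each $j$, charge the weight of each edge in an optimum matching of $W_j$ to such an edge of $\Gamma$.

An edge $g\in\Gamma$ in class $i$ receives at most two charges for each $j$, and none for $j\ge i+2$. Each charge is at most $w(g)$ for $j\in\{i,i+1\}$ and at most $k^j$ for $j<i$. Since $\sum_{j<i}k^j\le2k^{i-1}<2w(g)$, the total charged to $g$ is at most $8w(g)$. The sum of all charges is thus at most $8w(\Gamma)\le8\opt(G)$.
\end{proof}

\begin{theorem}\label{thm:main}
In a general graph with arbitrary weights, a $(1-\epsilon)$-\MWM{} can be found deterministically in $O(m\epsilon^{-1}\log\epsilon^{-1})$ time.
\end{theorem}

\begin{proof}
Let $k$ be the least power of two with $k\ge65/\epsilon$. As in~\cite{DPS11}, we begin by rounding. Let $w_{\max}$ be the largest weight, round every weight down to a multiple of $w_{\max}/(kn)$, and discard the edges that now weigh zero. Any matching loses at most $w_{\max}/k\le\opt(G)/k$, so it suffices to find a $(1-64/k)$-\MWM{} for the rounded weights. After rescaling, these are integers in $[1,kn]$. Using a table of the classes of these integers, we distribute the edges into classes $0,\ldots,J$ in $O(m+kn)$ time, where $J=\lceil\log_k(kn)\rceil$.

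For $j=J,J-1,\ldots,0$, do the following.
\begin{quote}
Let $W_j$ consist of the edges in classes $j$ and $j-1$ that share no endpoint with an edge already output. Find a $(1-4/k)$-\MWM{} of $W_j$, and output the set $C_j$ of its edges in class $j$.
\end{quote}
The output $M=\bigcup_jC_j$ is a matching. Let $G_j$ consist of the edges in classes at most $j$ that share no endpoint with $\bigcup_{i>j}C_i$. Then $G_J=G$, and $G_{-1}$ has no edges. Lemma~\ref{lem:exchange}, applied to $G_j$ with $\theta=k^{j-1}$, gives
\[
\opt(G_j)\le w(C_j)+\opt(G_{j-1})+(8/k)\opt(W_j).
\]
Summing over $j$ and using Lemma~\ref{lem:sum}, we obtain $\opt(G)\le w(M)+(64/k)\opt(G)$, as required.

Let $m_j$ be the number of edges in classes $j$ and $j-1$, so that $\sum_jm_j\le2m$. We can extract $W_j$ and renumber the endpoints of its edges in $O(1+m_j)$ time. Its weights, multiplied by $k^{2-j}$, lie in $[1,k^2]$, so Theorem~\ref{thm:scaling} solves it in $O(m_jk\log k)$ time. The total time is $O(mk\log k)=O(m\epsilon^{-1}\log\epsilon^{-1})$.
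\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BCDLST25}
A.~Bernstein, J.~Chen, A.~Dudeja, Z.~Langley, A.~Sidford, and T.-W. Tu.
Matching composition and efficient weight reduction in dynamic matching.
In \emph{Proc.\ SODA}, 2025. arXiv:2410.18936.

\bibitem{Chen26a}
J.~Chen.
The power of local marginals: An $O(\varepsilon^{-1})$-aspect-ratio reduction for dynamic weighted matching.
arXiv:2608.27805, 2026.

\bibitem{Chen26b}
J.~Chen.
Faster semi-streaming and dynamic approximate maximum weight matchings in general graphs: A unified framework.
arXiv:2611.02105, 2026.

\bibitem{DH03}
D.~E. Drake and S.~Hougardy.
Improved linear time approximation algorithms for weighted matchings.
In \emph{Proc.\ APPROX}, 2003.

\bibitem{DP14}
R.~Duan and S.~Pettie.
Linear-time approximation for maximum weight matching.
\emph{J.~ACM}, 61(1), Article 1, 2014.

\bibitem{DPS11}
R.~Duan, S.~Pettie, and H.-H. Su.
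Scaling algorithms for approximate and exact maximum weight matching.
arXiv:1112.0790, 2011.

\bibitem{Edmonds65b}
J.~Edmonds.
Maximum matching and a polyhedron with 0,1-vertices.
\emph{J.~Res.\ Nat.\ Bur.\ Standards}, 69B:125--130, 1965.

\bibitem{Edmonds65a}
J.~Edmonds.
Paths, trees, and flowers.
\emph{Canad.\ J.~Math.}, 17:449--467, 1965.

\bibitem{Gabow17}
H.~N. Gabow.
The weighted matching approach to maximum cardinality matching.
\emph{Fundamenta Informaticae}, 154:109--130, 2017. arXiv:1703.03998.

\bibitem{GT85}
H.~N. Gabow and R.~E. Tarjan.
A linear-time algorithm for a special case of disjoint set union.
\emph{J.~Comput.\ Syst.\ Sci.}, 30(2):209--221, 1985.

\bibitem{GT91}
H.~N. Gabow and R.~E. Tarjan.
Faster scaling algorithms for general graph-matching problems.
\emph{J.~ACM}, 38(4):815--853, 1991.

\bibitem{GoT90}
A.~V. Goldberg and R.~E. Tarjan.
Finding minimum-cost circulations by successive approximation.
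\emph{Math.\ Oper.\ Res.}, 15(3):430--466, 1990.

\bibitem{GP13}
M.~Gupta and R.~Peng.
Fully dynamic $(1+\epsilon)$-approximate matchings.
In \emph{Proc.\ FOCS}, 2013. arXiv:1304.0378.

\bibitem{HP17}
D.~Huang and S.~Pettie.
Approximate generalized matching: $f$-factors and $f$-edge covers.
arXiv:1706.05761, 2017.

\bibitem{HS23}
S.-E. Huang and H.-H. Su.
$(1-\epsilon)$-approximate maximum weighted matching in distributed, parallel, and semi-streaming settings.
arXiv:2212.14425. Conference version in \emph{Proc.\ PODC}, 2023.

\bibitem{PS04}
S.~Pettie and P.~Sanders.
A simpler linear time $2/3-\epsilon$ approximation for maximum weight matching.
\emph{Inf.\ Process.\ Lett.}, 91:271--276, 2004.

\bibitem{Preis99}
R.~Preis.
Linear time $1/2$-approximation algorithm for maximum weighted matching in general graphs.
In \emph{Proc.\ STACS}, 1999.

\bibitem{ZH23}
D.~W. Zheng and M.~Henzinger.
Multiplicative auction algorithm for approximate maximum weight bipartite matching.
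arXiv:2301.09217, 2023.

\end{thebibliography}

\end{document}
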